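\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sa}{_{\mathrm{sa}}}

\begin{document}
\title{Algebras and commutants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove constructively the double commutant theorem, the Kaplansky density theorem and Tomita's theorem for every unital $*$-algebra on a separable Hilbert space whose unit ball is weak-operator totally bounded. In fact, we construct the commutant and show that its unit ball is again totally bounded. These proofs use no form of choice. With dependent choice, the projection onto the cyclic subspace of a vector exists for a dense set of vectors.
\end{abstract}

\section{Introduction}

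This paper gives constructive proofs of two theorems on which non-commutative integration rests. Von Neumann's double commutant theorem states that a unital $*$-algebra $A$ of operators on a Hilbert space is strongly dense in $A''$, where $A'$ is the algebra of operators commuting with $A$. Tomita's theorem states that a vector which is cyclic for both $A$ and $A'$ determines a conjugation $J$ with $JA''J=A'$, and a one-parameter group of automorphisms of $A''$.

The classical proof of the first theorem projects onto the closure of $Ax$. Constructively this projection need not exist. For the diagonal $2\times2$ matrices and $x=(1,r)$ it would decide whether $r=0$; see \cite{Br14}. The difficulty is therefore to produce elements of $A'$ at all.

Some hypothesis is needed, and it concerns the difference between two kinds of real numbers. The supremum of $\re\sum\ip{ax_i}{y_i}$ over the unit ball $A_1$ is a \emph{lower real}: we can only approach it from below. We call $A$ \emph{located} if these suprema are \emph{Dedekind reals}, which can be computed to any precision. This is equivalent to weak-operator total boundedness of $A_1$, the customary hypothesis in constructive operator theory \cite{Br14}. Spitters \cite{Sp05} proved the double commutant theorem in the finite and the Abelian case. We prove it for all located algebras, and we prove that the commutant of a located algebra is located.

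Our starting point is the Riesz representation theorem of Coquand and Spitters \cite{CS}. They obtain an integral from a valuation by showing that a supremum of lower sums and an infimum of upper sums together form a Dedekind real. Our central statement has the same shape. The pair
\[
\Bigl(\ \sup_{t\in A'_1}\re\ip{tx}{y},\ \ \inf_{g}\tfrac12\bigl(\ip{gx}{x}+\ip{g^{-1}y}{y}\bigr)\Bigr),
\]
where $g$ ranges over the positive invertible elements of $A$, is a Dedekind real. For multiplication operators on $L^2(\mu)$ both sides are $\int|xy|\,d\mu$. Classically the equality is a formula of Alberti and Uhlmann \cite{Al,Uh}. Constructively it is an existence theorem for the commutant.

\subsection{Non-commutative integration}
Coquand and Spitters intend their theory as a basis for the functional analytic side of constructive measure theory. On that side a measure space is a von Neumann algebra $A$ and an integral is a vector state $a\mapsto\ip{a\Omega}{\Omega}$. We determine which states give a constructive theory. If $\Omega$ is cyclic for $A$ and $A'$, then $A$ is located exactly when the single real subspace $A\sa\Omega$ is located, and in that case Tomita's theorem holds. Integrals and traces always satisfy this condition.

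\subsection{Overview}
Section~\ref{sec:pre} contains a lemma that turns approximate points of a convex set into exact ones. Section~\ref{sec:state} states the results. The double commutant theorem is proved in Section~\ref{sec:proof} and Tomita's theorem in Section~\ref{sec:tomita}.

\subsection{Notation}
Inner products are linear in the first variable. We write $A\sa$ for the selfadjoint part of $A$, and $g\gg0$ if $g\geq\eps$ for some $\eps>0$. The \emph{truncation} of a selfadjoint $a$ to $[l,r]$ is $f(a)$, where $f(\lambda)=\max(l,\min(\lambda,r))$. Operators on $H$ act coordinatewise on tuples and sequences of vectors.

\section{Preliminaries}\label{sec:pre}

\subsection{Reals, Hilbert spaces and operators}
We reason intuitionistically. Except in Theorem~\ref{thm:cyclic} we use no choice, not even countable choice, so the results hold in any topos with natural numbers. As in \cite{CS}, reals are Dedekind reals, and a lower real and an upper real above it form a Dedekind real when they come arbitrarily close. For a real $r$ and $p<q$ we have $p<r$ or $r<q$. All our case distinctions come from this.

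Several proofs are by \emph{descent}: at each step we either stop or decrease a nonnegative quantity by a fixed amount. The number of steps is bounded in advance, so this is ordinary induction.

Completeness is meant in the choice-free sense \cite{Ri}: a family of inhabited sets $S_\eps$, with $\|x-y\|\leq\eps+\eps'$ for $x\in S_\eps$ and $y\in S_{\eps'}$, has a limit. Throughout, $H$ is a complex Hilbert space with a dense sequence $(e_i)$. It is a real Hilbert space under $\re\ip{\cdot}{\cdot}$. A real or complex subspace is \emph{located} if the orthogonal projection onto its closure exists.

We write $B(H)$ for the bounded operators that have an adjoint. The inequality $\|a\|\leq r$ means $\|ax\|\leq r\|x\|$ for all $x$. An \emph{operator algebra} is a norm closed unital $*$-subalgebra of $B(H)$. Closedness is a convenience, since passing to the norm closure changes neither the commutant nor the suprema below. Commutants are taken in $B(H)$ and are operator algebras. We use the functional calculus of a selfadjoint operator for uniformly continuous functions; Bernstein polynomials give it without choice.

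For $g\gg0$, expanding $\|g^{1/2}x-g^{-1/2}y\|^2$ gives
\begin{equation}\label{eq:am}
2\re\ip{x}{y}\leq\ip{gx}{x}+\ip{g^{-1}y}{y}.
\end{equation}
If $g$ acts on $H_1\oplus H_2$ and we take $x=(g_{11}^{-1}y_1,0)$, this becomes
\begin{equation}\label{eq:corner}
\ip{g_{11}^{-1}y_1}{y_1}\leq\ip{g^{-1}y}{y}.
\end{equation}

\subsection{Nearest points}
In this subsection $E$ is a real Hilbert space, and $\eps,\eps'$ are rationals in $(0,1]$.

\begin{lemma}\label{lem:near}
Let $C_\eps$ be convex subsets of the ball of radius $c>0$ in $E$, containing $0$ and increasing with $\eps$. Suppose that for each $\eps$ and each $\xi$ with $\|\xi\|\leq1$ there is $w\in C_\eps$ such that
\[
\ip{w'-w}{\xi}\leq c(\eps+\eps')\quad\text{for all $\eps'$ and $w'\in C_{\eps'}$.}
\]
Then every $u\in E$ has a nearest point $\pi(u)$ in $C=\bigcap_\eps\overline{C_\eps}$, and $\ip{w'-\pi(u)}{u-\pi(u)}\leq0$ for $w'\in C$. If $u\in C_\eps$, then $\|u-\pi(u)\|^2\leq2c^2\eps$.
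\end{lemma}

\begin{proof}
Put $\rho=\max(2c,\|u\|+c)$. Let $S_\eps$ be the set of $w\in C_\eps$ with
\[
\ip{w'-w}{u-w}\leq c\rho(3\eps+\eps')\quad\text{for all $\eps'$ and $w'\in C_{\eps'}$.}
\]
We find an element of $S_\eps$ by descent, starting at $w=0$. Let $w_1\in C_\eps$ be given by the hypothesis for $\xi=(u-w)/\rho$. If $\ip{w_1-w}{u-w}<2c\rho\eps$, then $w\in S_\eps$. If $\ip{w_1-w}{u-w}>c\rho\eps$, replace $w$ by $w+\sigma(w_1-w)$ with $\sigma=c\eps/\rho$. This decreases $\|u-w\|^2$ by at least $2\sigma c\rho\eps-\sigma^2\rho^2=c^2\eps^2$.

For $w\in S_\eps$ and $w'\in S_{\eps'}$, adding the two defining inequalities gives $\|w-w'\|^2\leq4c\rho(\eps+\eps')$. So the $S_\eps$ have a limit $\pi(u)\in C$, and
\[
\ip{w'-\pi(u)}{u-\pi(u)}\leq c\rho\eps'\quad(w'\in C_{\eps'}).
\]
Letting $\eps'\to0$ gives the inequality on $C$, which implies that $\pi(u)$ is nearest. For the last claim take $w'=u$, in which case $\rho=2c$.
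\end{proof}

A constant family gives the following special case.

\begin{lemma}\label{lem:convex}
Let $C\subseteq E$ be bounded and convex, with $0\in C$. If $\sup_{w\in C}\ip{w}{\xi}$ is a Dedekind real for each $\xi$, then every vector has a nearest point in $\overline C$, and this point satisfies the inequality of Lemma~\ref{lem:near}.
\end{lemma}

\section{Statement of the double commutant theorem}\label{sec:state}

\subsection{Located algebras}

\begin{definition}
An operator algebra $A$ is \emph{located} if $\sup_{a\in A_1}\re\ip{ax}{y}$ is a Dedekind real for all $n$ and $x,y\in H^n$.
\end{definition}

This is equivalent to weak-operator total boundedness of $A_1$, that is, to total boundedness of all the sets $\{(\ip{ax_i}{y_i})_i\mid a\in A_1\}\subseteq\mathbb C^n$. Indeed, linear functions have suprema on inhabited totally bounded sets. Conversely, Lemma~\ref{lem:convex} gives the distance from any point to such a set, and a bounded subset of $\mathbb C^n$ with a distance function is totally bounded.

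It is not evident that matrices over a located algebra form a located algebra. We therefore work with a weaker condition, which will turn out to be equivalent.

\begin{definition}
$A$ is \emph{weakly located} if for each $\delta>0$ there is $\delta'>0$ with the following property. For all $n$ and all $x,y\in H^n$ of norm at most $1$, either $\re\ip{ax}{y}\leq\delta$ for all $a\in A_1$, or $\re\ip{ax}{y}>\delta'$ for some $a\in A_1$.
\end{definition}

A located algebra is weakly located, with $\delta'=\delta/2$. Write $A^{(m)}$ for $A$ acting coordinatewise on $H^m$. Matrix multiplication shows that $M_m(A)'=(A')^{(m)}$ and $(A^{(m)})'=M_m(A')$.

\begin{lemma}\label{lem:matrix}
If $A$ is weakly located, so are $A^{(m)}$ and $M_m(A)$.
\end{lemma}

\begin{proof}
The first claim is direct. For the second, $\ip{ax}{y}$ is a sum of $m^2$ functionals of the entries of $a$. Apply the definition with $\delta/m^2$ to each. The entries of a contraction lie in $A_1$, and an element of $A_1$ placed in a single entry is a contraction.
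\end{proof}

\subsection{Statement of the theorems}

\begin{theorem}[Double commutant theorem]\label{thm:main}
Let $A$ be a located, or just weakly located, operator algebra on $H$.
\begin{enumerate}
\item $A$, $A'$ and $A''$ are located.
\item $A_1$ is strong-$*$ dense in $A''_1$: for $b\in A''_1$, $x\in H^n$ and $\eps>0$ there is $a\in A_1$ with $\|ax-bx\|<\eps$ and $\|a^*x-b^*x\|<\eps$.
\item Every linear contraction that commutes with $A'$, even if no adjoint is given, is in the strong closure of $A_1$.
\end{enumerate}
Hence $A\mapsto A'$ is an involution on the located operator algebras whose unit ball is strong-$*$ closed.
\end{theorem}

Theorem~\ref{thm:main} is derived from the next result.

\begin{theorem}\label{thm:cut}
Let $A$ be weakly located and $x,y\in H$. Then
\[
\Bigl(\ \sup_{t\in A'_1}\re\ip{tx}{y},\ \ \inf_{g\in A,\ g\gg0}\tfrac12\bigl(\ip{gx}{x}+\ip{g^{-1}y}{y}\bigr)\Bigr)
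\]
is a Dedekind real.
\end{theorem}

The projections used in the classical proof can be recovered afterwards, for enough vectors.

\begin{theorem}\label{thm:cyclic}
Assume dependent choice. If $A$ is located, then the vectors $z$ for which $Az$ is located are dense in $H$.
\end{theorem}

\begin{theorem}[Tomita's theorem]\label{thm:tomita}
Let $A$ be an operator algebra on $H$, and $\Omega$ a unit vector such that $A'\Omega$ is dense.
\begin{enumerate}
\item $A$ is located if and only if the real subspace $A\sa\Omega$ is located.
\item Suppose that $A$ is located and $A\Omega$ is dense, and put $M=A''$. Then there are an operator $0\leq R\leq2$, with $R(2-R)$ of dense range, and a conjugate linear isometric involution $J$, such that
\[
R^{1/2}Ja^*\Omega=(2-R)^{1/2}a\Omega\qquad(a\in M).
\]
The unitary group $\Delta^{is}$ of $\Delta=(2-R)/R$ exists, and
\[
JMJ=M',\qquad \Delta^{is}M\Delta^{-is}=M\quad(s\in\mathbb R).
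\]
\end{enumerate}
\end{theorem}

The first display is the bounded form of $J\Delta^{1/2}a\Omega=a^*\Omega$. Density of $A'\Omega$ is the positive form of saying that $\Omega$ is separating for $M$.

\subsection{Examples}
Let $A$ come from the GNS representation of a tracial state on a separable unital $C^*$-algebra. Right multiplications lie in $A'$, so $A'\Omega$ is dense. The map $a\Omega\mapsto\frac12(a+a^*)\Omega$ extends to the projection onto the closure of $A\sa\Omega$. So $A$ is located by Theorem~\ref{thm:tomita}. This includes the integrals of \cite{CS} on a separable $C(X)$.

Product states on infinite tensor products of matrix algebras, which classically yield factors of type III, also give located algebras. For vectors coming from the first $n$ factors, the supremum may be taken over the finite dimensional ball of those factors, and such vectors are dense.

The hypothesis of Theorem~\ref{thm:main} cannot be dropped. For a proposition $p$, let $A$ consist of the matrices $\operatorname{diag}(\lambda,\mu)$ such that $|\lambda-\mu|>0$ implies $p$. If $\neg\neg p$, then all elements of $A'$ are diagonal, so $\operatorname{diag}(1,0)\in A''$. An element of $A$ close to this matrix proves $p$. Thus the unrestricted theorem implies excluded middle.

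\section{Proof of the double commutant theorem}\label{sec:proof}

In this section $A$ is weakly located.

\subsection{An approximate Radon--Nikodym theorem}

\begin{lemma}\label{lem:rn}
Let $x,y\in H$, $0<\eta<1$ and $\delta>0$. Put
\[
\varphi(b)=\ip{bx}{x}+\eta^2\ip{by}{y},\qquad\psi(b)=\ip{by}{y}+\eta^2\ip{bx}{x}.
\]
There is $g\in A$ with $\eta\leq g\leq\eta^{-1}$ and $|\varphi(b)-\psi(g^{-1}bg^{-1})|\leq\delta$ for all $b\in A_1$.
\end{lemma}

\begin{proof}
Write $\gamma_g(b)=\varphi(b)-\psi(g^{-1}bg^{-1})$. Starting at $g=1$, we descend on
\[
G(g)=\varphi(g)+\psi(g^{-1})=\ip{(g+\eta^2g^{-1})x}{x}+\ip{(\eta^2g+g^{-1})y}{y}.
\]
The functions $\lambda+\eta^2/\lambda$ and $\eta^2\lambda+1/\lambda$ both decrease on $(0,\eta]$ and increase on $[\eta^{-1},\infty)$. So truncating $g\gg0$ to $[\eta,\eta^{-1}]$ does not increase $G$.

Let $\eta\leq g\leq\eta^{-1}$. The functional $\gamma_g$ is hermitian. It has the form $\ip{bx'}{y'}$, with $x',y'\in H^4$ bounded independently of $g$. Hence there is $\delta'>0$, independent of $g$, such that either $|\gamma_g|\leq\delta$ on $A_1$, or $\gamma_g(b)>\delta'$ for a selfadjoint $b\in A_1$. In the first case we stop. In the second, for $0<\sigma\leq\eta/2$,
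\[
(g-\sigma b)^{-1}=g^{-1}+\sigma g^{-1}bg^{-1}+\sigma^2g^{-1}b(g-\sigma b)^{-1}bg^{-1},
\]
and so $G(g-\sigma b)\leq G(g)-\sigma\delta'+2\sigma^2\eta^{-3}\psi(1)$. Fix $\sigma$ in advance with $4\sigma\eta^{-3}\psi(1)\leq\delta'$. Replacing $g$ by the truncation of $g-\sigma b$ then decreases $G$ by at least $\sigma\delta'/2$.
\end{proof}

We next pass to a representation with a cyclic vector. Let $H^\infty$ be the Hilbert space of square summable sequences $(x_0,x_1,\dots)$ in $H$. Let $B$ be the operator algebra on $H^\infty$ generated by $1$ and the finite matrices over $A$. All matrix entries of elements of $B$ lie in $A$.

Lemma~\ref{lem:rn} also holds for $M_2(B)$ on $H^\infty\oplus H^\infty$. For fixed $\eta$, the number $\gamma_g(b)$ depends continuously on $x,y$, uniformly in $g$ and in the contraction $b$. So we may assume that $x,y$ lie in $H^n\oplus H^n$. Apply the lemma to $M_{2n}(A)$, using Lemma~\ref{lem:matrix}, and extend $g$ by the identity. Then $\gamma_g(b)$ depends only on the compression of $b$ to $H^n\oplus H^n$, which is a contraction in $M_{2n}(A)$.

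\subsection{Approximate elements of the commutant}
A contraction $t$ in the commutant sends vectors $x,y$ to $u=tx$ and $v=t^*y$. The following definition describes such pairs without mentioning $t$.

\begin{definition}
Given an operator algebra and $\eps\geq0$, we call $(u,v)$ an \emph{$\eps$-pair over $(x,y)$} if, for all contractions $b$ in the algebra,
\[
\|bu\|^2\leq\|bx\|^2+\eps,\qquad\|bv\|^2\leq\|by\|^2+\eps,\qquad|\ip{bu}{y}-\ip{bx}{v}|\leq\eps.
\]
\end{definition}

The $\eps$-pairs form a closed convex set containing $(0,0)$.

\begin{lemma}\label{lem:pair}
For $x,y\in H^\infty\oplus H^\infty$ and $\eps>0$ there is $g\gg0$ in $M_2(B)$ such that $(g^{-1}y,gx)$ is an $\eps$-pair over $(x,y)$ for $M_2(B)$.
\end{lemma}

\begin{proof}
Take $g$ from Lemma~\ref{lem:rn} with $\delta=\eta^3$, and put $u=g^{-1}y$, $v=gx$. For a contraction $b$,
\begin{gather*}
\|bu\|^2\leq\psi(g^{-1}b^*bg^{-1})\leq\varphi(b^*b)+\eta^3,\\
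\|bv\|^2\leq\varphi(gb^*bg)\leq\psi(b^*b)+\eta,\qquad|\varphi(gb)-\psi(bg^{-1})|\leq\eta^2.
\end{gather*}
Moreover $\varphi(gb)=\ip{bx}{v}+\eta^2\ip{gby}{y}$ and $\psi(bg^{-1})=\ip{bu}{y}+\eta^2\ip{bg^{-1}x}{x}$. So all three errors are at most $\eta(1+\|x\|^2+\|y\|^2)$. Choose $\eta$ small.
\end{proof}

Fix $\Omega\in H^\infty$ with $\|\Omega\|\leq1$ whose coordinates span a dense subspace of $H$. For rational $0<\eps\leq1$, let $C_\eps$ be the set of $\eps^3$-pairs over $(\Omega,\Omega)$ for $B$. Its elements have norm at most $2$. Put $C=\bigcap C_\eps$.

\begin{lemma}\label{lem:exact}
Each element of $C$ is $(t\Omega,t^*\Omega)$ for some $t\in A'_1$.
\end{lemma}

\begin{proof}
Let $(u,v)\in C$; it is a $0$-pair. Matrices with one nonzero row give $\|\sum a_iu_i\|\leq\|\sum a_i\Omega_i\|$ for all finite lists $a_i\in A$. So $\sum a_i\Omega_i\mapsto\sum a_iu_i$ is a well defined contraction on a dense subspace. Its extension $t$ commutes with $A$. In the same way $v$ defines a contraction $t'$. Matrix units give $\ip{u_i}{\Omega_j}=\ip{\Omega_i}{v_j}$, so $t'$ is the adjoint of $t$.
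\end{proof}

To apply Lemma~\ref{lem:near}, fix $\xi,\zeta\in H^\infty$ with $\|\xi\|^2+\|\zeta\|^2\leq1$. Put $X=(\Omega,\zeta)$ and $Y=(\xi,\Omega)$. For $u,v\in H^\infty$ and $g\gg0$ in $M_2(B)$ define
\[
\ell(u,v)=\re\bigl(\ip{u}{\xi}+\ip{v}{\zeta}\bigr),\qquad\Phi(g)=\tfrac12\bigl(\ip{gX}{X}+\ip{g^{-1}Y}{Y}\bigr).
\]
These play the parts of lower and upper sums. It is essential that the error in the next lemma does not depend on $g$.

\begin{lemma}\label{lem:below}
$\ell(u,v)\leq\Phi(g)+4\eps$ for all $(u,v)\in C_\eps$ and all $g\gg0$ in $M_2(B)$.
\end{lemma}

\begin{proof}
Truncating $g$ to $[\eps,\eps^{-1}]$ increases each of $g$ and $g^{-1}$ by at most $\eps$, and hence $\Phi(g)$ by at most $3\eps/2$. So it suffices to prove $\ell(u,v)\leq\Phi(g)+2\eps$ when $\eps\leq g\leq\eps^{-1}$. Put $\beta=g_{22}$, $k=\beta^{-1}g_{21}$ and $\alpha=g_{11}-k^*\beta k$. Then
\[
g=\begin{pmatrix}1&k^*\\0&1\end{pmatrix}\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}\begin{pmatrix}1&0\\k&1\end{pmatrix}.
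\]
We have $\eps\leq\beta\leq\eps^{-1}$ and $\|k\|\leq\eps^{-2}$. Also $\eps\leq\alpha\leq\eps^{-1}$, because $\alpha\leq g_{11}$ and $\ip{\alpha z}{z}=\ip{g(z,-kz)}{(z,-kz)}$. With $\xi'=\xi-k^*\Omega$ and $\zeta'=\zeta+k\Omega$, the factorization gives
\[
2\Phi(g)=\ip{\alpha\Omega}{\Omega}+\ip{\alpha^{-1}\xi'}{\xi'}+\ip{\beta^{-1}\Omega}{\Omega}+\ip{\beta\zeta'}{\zeta'}.
\]
The three conditions on $(u,v)$, for the contractions $(\eps\alpha)^{1/2}$, $(\eps\beta^{-1})^{1/2}$ and $\eps^2k$ respectively, give
\begin{gather*}
\ip{\alpha u}{u}\leq\ip{\alpha\Omega}{\Omega}+\eps^2,\qquad\ip{\beta^{-1}v}{v}\leq\ip{\beta^{-1}\Omega}{\Omega}+\eps^2,\\
|\ip{ku}{\Omega}-\ip{k\Omega}{v}|\leq\eps.
\end{gather*}
By \eqref{eq:am} and the first two, $\re(\ip{u}{\xi'}+\ip{v}{\zeta'})\leq\Phi(g)+\eps^2$. By the third, the left side differs from $\ell(u,v)$ by at most $\eps$.
\end{proof}

\begin{lemma}\label{lem:close}
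For each $\eps$ there are $(u,v)\in C_\eps$ and $g\gg0$ in $M_2(B)$ with $\Phi(g)\leq\ell(u,v)+\eps$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pair}, choose $g$ such that $(U,V)=(g^{-1}Y,gX)$ is an $\eps^3$-pair over $(X,Y)$. Put $(u,v)=(U_1,V_2)$, and recall that $X_1=Y_2=\Omega$. Placing a contraction of $B$ in the entries $(1,1)$, $(2,2)$ and $(2,1)$ gives the three conditions for $(u,v)\in C_\eps$. The diagonal matrix units give $|\ip{U_j}{Y_j}-\ip{X_j}{V_j}|\leq\eps^3$ for $j=1,2$. Hence
\[
2\Phi(g)=\ip{X}{V}+\ip{U}{Y}\leq2\re\bigl(\ip{U_1}{Y_1}+\ip{X_2}{V_2}\bigr)+2\eps^3=2\ell(u,v)+2\eps^3.\qedhere
\]
\end{proof}

\subsection{From the algebra to its commutant}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
The lower cut is below the upper cut. Indeed, if $t$ is any linear contraction commuting with $A$, and $g\gg0$ is in $A$, then
\begin{equation}\label{eq:easy}
\re\ip{tx}{y}=\re\ip{tg^{1/2}x}{g^{-1/2}y}\leq\tfrac12\bigl(\ip{gx}{x}+\ip{g^{-1}y}{y}\bigr).
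\end{equation}

To show that the cuts come arbitrarily close, we may scale so that $\|x\|,\|y\|\leq1/2$. Take $\Omega_0=x$ and $\Omega_{i+1}=2^{-i-2}e_i/(1+\|e_i\|)$. By Lemmas~\ref{lem:below} and~\ref{lem:close}, the sets $C_\eps$ satisfy the hypothesis of Lemma~\ref{lem:near} with $c=4$. So every point of $C_\eps$ is within $\sqrt{32\eps}$ of a point of $C$.

Now apply Lemma~\ref{lem:close} with $\xi=(y,0,0,\dots)$ and $\zeta=0$. Together with Lemma~\ref{lem:exact} it gives $t\in A'_1$ and $g\gg0$ in $M_2(B)$ with
\[
\Phi(g)\leq\re\ip{tx}{y}+\eps+\sqrt{32\eps}.
\]
Let $d\in A$ be the top left entry of $g_{11}^{-1}\in B$, so that $d\gg0$. Applying \eqref{eq:corner} first to $g$ and then to $g_{11}^{-1}$, we get
\[
2\Phi(g)\geq\ip{g_{11}\Omega}{\Omega}+\ip{g_{11}^{-1}\xi}{\xi}\geq\ip{d^{-1}x}{x}+\ip{dy}{y}.
\]
So $t$ and $d^{-1}$ bring the two cuts within $\eps+\sqrt{32\eps}$ of each other.
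\end{proof}

\subsection{From the commutant to the algebra}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:cut} for the algebras $M_n(A)$ shows that $A'$ is located. Applied to $A'$, this shows that $A''$ is located.

We prove (2). Let $b\in A''_1$ and $h=(1+b^*b)^{-1}$. The projection onto the graph of $b$ is
\[
p=\begin{pmatrix}h&hb^*\\bh&bhb^*\end{pmatrix}\in M_2(A'').
\]
Given $z\in(H^2)^n$, put $x=pz$ and $y=z-pz$. Every $t$ in the commutant of $M_2(A)^{(n)}$ commutes with $p$, so $\ip{tx}{y}=0$. By Theorem~\ref{thm:cut} there is $g\gg0$ in $M_2(A)$ with $\ip{gx}{x}+\ip{g^{-1}y}{y}<\eps^2$. Put $f=(1+g)^{-1}$. Since $(1-f)^2\leq g$ and $f^2\leq g^{-1}$,
\[
\|fz-pz\|\leq\|(1-f)x\|+\|fy\|\leq2\eps.
\]
Thus $p$ is in the strong closure of $\{f\in M_2(A)\mid0\leq f\leq1\}$. Such $f$ satisfy $\|f_{21}\|\leq1/2$ and $f_{21}^*=f_{12}$. So $bh$ is in the strong-$*$ closure of $\frac12A_1$.

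For $\|k\|\leq1/2$ put $\Theta(k)=2k\bigl(1+(1-4k^*k)^{1/2}\bigr)^{-1}$. This is a contraction. The map $\Theta$ is a uniform limit of polynomials in $k,k^*$. Hence it is strong-$*$ continuous and maps $\frac12A_1$ into $A_1$. For $k=bh$ we have $(1-4k^*k)^{1/2}=(1-b^*b)h$, and so $\Theta(bh)=b$. This proves (2). It follows that the suprema over $A_1$ and $A''_1$ agree, so $A$ is located. This completes (1).

For (3), let $b$ be a linear contraction commuting with $A'$, and $x,y\in H^n$. Apply \eqref{eq:easy} and Theorem~\ref{thm:cut} to $M_n(A')$, and then use (2):
\[
\re\ip{bx}{y}\leq\sup_{a\in A''_1}\re\ip{ax}{y}=\sup_{a\in A_1}\re\ip{ax}{y}.
\]
By Lemma~\ref{lem:convex}, $bx$ has a nearest point $w$ in $\overline{A_1x}$. For $y=bx-w$ the right side is at most $\re\ip{w}{y}$. So $\|y\|^2\leq0$, and $bx\in\overline{A_1x}$.
\end{proof}

\subsection{Cyclic subspaces}
Only this subsection uses dependent choice. The first lemma is a form of Bishop's profile theorem \cite{BB}. We use the counting argument given for $\Delta$-functions in \cite{CS}.

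\begin{lemma}\label{lem:proj}
For $t\in A'$ with $0\leq t\leq1$ there is a projection $q\in A'$ with $q\leq3t$ and $1-q\leq3(1-t)$.
\end{lemma}

\begin{proof}
With $\Omega\in H^\infty$ as above, put $I(f)=\ip{f(t)\Omega}{\Omega}$. Inside any rational interval take $n$ trapezoid functions of height $1$ with disjoint supports. Each has $I<2/n$ or $I>1/n$, and the latter cannot hold for all. By dependent choice there are nested proper intervals $[l_k,r_k]\subseteq[\frac13,\frac23]$ and functions $h_k\geq0$, equal to $1$ on $[l_k,r_k]$, with $I(h_k)<2^{-k}$.

Let $f_k$ be $0$ below $l_k$, $1$ above $r_k$, and linear in between. For $m\geq k$, both $(f_k-f_m)^2$ and $(f_k-f_k^2)^2$ are at most $h_k$. So the contractions $f_k(t)$ converge on the coordinates of $\Omega$, hence strongly, and the limit is a projection $q\in A'$. Finally, $f_k(\lambda)\leq3\lambda$ and $1-f_k(\lambda)\leq3(1-\lambda)$ on $[0,1]$.
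\end{proof}

\begin{lemma}\label{lem:step}
Let $p\in A'$ be a projection, $x\in pH$, $e\in H$ and $\eps>0$. There are a projection $q\leq p$ in $A'$ and $a\in A$ with $\|x-qx\|\leq\eps$ and $\|q(e-ax)\|\leq\eps$.
\end{lemma}

\begin{proof}
Let $\delta=\eps^2/12$. We descend on $\|y\|^2$, where $y=pe-ax$, starting at $a=0$. If $\re\ip{bx}{y}>\delta$ for some $b\in A_1$, replace $a$ by $a+\sigma b$ with $\sigma=\delta/(1+\|x\|^2)$. This decreases $\|y\|^2$ by at least $\sigma\delta$. We end with $y\in pH$ such that $\sup_{b\in A_1}\re\ip{bx}{y}<2\delta$.

This is also the supremum over $A''_1$. So Theorem~\ref{thm:cut} for $A'$ gives $g\gg0$ in $A'$ with $\ip{gx}{x}+\ip{g^{-1}y}{y}<4\delta$. For $t=p(1+g)^{-1}p$ we get $\ip{(1-t)x}{x}+\ip{ty}{y}<4\delta$. Take $q$ from Lemma~\ref{lem:proj}. Then $q\leq3p$, so $q\leq p$. Both $\|x-qx\|^2$ and $\|qy\|^2$ are at most $12\delta$, and $qy=q(e-ax)$.
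\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Let $x\in H$ and $\eps>0$, and arrange that each term of $(e_k)$ recurs infinitely often. Lemma~\ref{lem:step} and dependent choice give projections $1=p_0\geq p_1\geq\cdots$ in $A'$ and $a_k\in A$ such that, with $x_k=p_kx$,
\[
\|x_k-x_{k+1}\|\leq2^{-k-1}\eps,\qquad\|p_{k+1}(e_k-a_kx_k)\|\leq2^{-k}.
\]
So $x_k$ converges to some $z$ with $\|x-z\|\leq\eps$. For $m>k$ we have $\|p_me_k-a_kx_m\|\leq2^{-k}$. Since $e_k$ recurs with arbitrarily large index, $(p_me_k)_m$ is Cauchy. Hence $p_m$ converges strongly to a projection $p\in A'$, with $px=z$ and $\|pe_k-a_kz\|\leq2^{-k}$. So $Az$ is a dense subspace of $pH$.
\end{proof}

\section{Proof of Tomita's theorem}\label{sec:tomita}

Now $A$ is any operator algebra, $\Omega\in H$ is a unit vector with $A'\Omega$ dense, and $K$ is the closure of $A\sa\Omega$. Put $M=A''$ and $N=A'$, so that $M'=N$ and $N'=M$. Orthogonality refers to the real inner product. For selfadjoint $a\in M$ and $t\in N$ the number $\ip{a\Omega}{t\Omega}$ is real. So $iN\sa\Omega$ is orthogonal to $K$.

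\subsection{From the subspace to the algebra}

\begin{lemma}\label{lem:KA}
If the projection $P$ onto $K$ exists, then $A$ is located.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:main} it suffices to show that $A$ is weakly located. Let $\gamma>0$, and let $x,y\in H^n$ have norm at most $1$. Approximate them within $\gamma/8$ by vectors $(s_i\Omega)$ and $(t_i\Omega)$ of norm at most $1$, with $s_i,t_i\in N$. Write $\sum s_i^*t_i=h_1+ih_2$ with $h_j\in N\sa$. For $a\in A_1$ with real and imaginary parts $a_1,a_2$,
\[
\bigl|\re\ip{ax}{y}-\ip{a_1\Omega}{h_1\Omega}-\ip{a_2\Omega}{h_2\Omega}\bigr|\leq\gamma/4.
\]
Put $d=1+\frac12\sum(s_i^*s_i+t_i^*t_i)$. Then $\pm h_j\leq d$ and $\ip{d\Omega}{\Omega}\leq2$. On $K$ the operator $Pd$ is symmetric, bounded and at least $1$, so a Neumann series inverts it. Hence the function $q_j(w)=2\re\ip{w}{h_j\Omega}-\ip{dw}{w}$ attains a maximum $m_j$ on $K$, at $(Pd)^{-1}Ph_j\Omega$. Either $m_j<2\gamma$ for both $j$, or $m_j>\gamma$ for some $j$.

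In the first case, $q_j(\sqrt\gamma\,a_j\Omega)<2\gamma$ gives $\ip{a_j\Omega}{h_j\Omega}\leq2\sqrt\gamma$. So $\re\ip{ax}{y}\leq4\sqrt\gamma+\gamma/4$ for all $a\in A_1$.

In the second case, $q_j(a\Omega)>\gamma$ for some $a\in A\sa$. Let $b$ be the truncation of $a$ to $[-1,1]$, and $k=a-b$. Since $a^2-b^2\geq2|k|$,
\begin{align*}
q_j(b\Omega)-q_j(a\Omega)&=\ip{(d(a^2-b^2)-2h_jk)\Omega}{\Omega}\\
&\geq2\ip{(k^+(d-h_j)+k^-(d+h_j))\Omega}{\Omega}\geq0.
\end{align*}
So $\ip{b\Omega}{h_j\Omega}>\gamma/2$. Hence the contraction $b'=i^{j-1}b$ has $\re\ip{b'x}{y}>\gamma/4$.
\end{proof}

\subsection{From the algebra to the subspace}
From here on $A$ is located. By Theorem~\ref{thm:main}, $M$ is located and $K$ is also the closure of $M\sa\Omega$.

\begin{lemma}\label{lem:linear}
For $t\in N$ and $r>0$ there is $a\in M$ such that
\begin{equation}\label{eq:linear}
\ip{t\Omega}{b\Omega}=r\ip{a\Omega}{b\Omega}+r^{-1}\ip{b^*\Omega}{a^*\Omega}\qquad(b\in M).
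\end{equation}
\end{lemma}

\begin{proof}
We may assume $\|t\|\leq2$. We minimize
\[
E(a)=r\|a\Omega\|^2+r^{-1}\|a^*\Omega\|^2-2\re\ip{a\Omega}{t\Omega}.
\]
Up to a constant this is the squared distance in $H^2$ from $(r^{1/2}a\Omega,r^{-1/2}a^*\Omega)$ to $\frac12(r^{-1/2}t\Omega,r^{1/2}t^*\Omega)$. The set $\{(a\Omega,a^*\Omega)\mid a\in M_1\}$ is closed. Indeed, a point $(u,v)$ of its closure defines contractions $s\Omega\mapsto su$ and $s\Omega\mapsto sv$, for $s\in N$, which are mutually adjoint and commute with $N$. Since $M$ is located, Lemma~\ref{lem:convex} shows that $E$ attains a minimum on $M_1$.

We claim that this is a minimum on all of $M$. For $a\in M$ put $\hat a=\left(\begin{smallmatrix}0&a^*\\a&0\end{smallmatrix}\right)$ and $z=(r^{1/2}\Omega,r^{-1/2}\Omega)$. Then $E(a)=\ip{\hat a^2z}{z}-2\re\ip{a\Omega}{t\Omega}$. Odd functions of $\hat a$ are off-diagonal, and even ones are diagonal. So the truncation of $\hat a$ to $[-1,1]$ is $\hat b$ for some $b\in M_1$. Put
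\[
k=\hat a-\hat b,\qquad m=|k|^{1/2}=\operatorname{diag}(m_1,m_2),\qquad n=(k^+)^{1/2}-(k^-)^{1/2}.
\]
Then $n$ is off-diagonal, $k=nm$ and $n^2=m^2$. Therefore
\[
|\ip{(a-b)\Omega}{t\Omega}|=|\ip{m_1\Omega}{tn_{12}\Omega}|\leq2\|m_1\Omega\|\|m_2\Omega\|\leq\ip{|k|z}{z}.
\]
As $\hat a^2-\hat b^2\geq2|k|$, we get $E(b)\leq E(a)$. This proves the claim.

At the minimum, the derivative of $E$ in any direction $b\in M$ vanishes. This is the real part of \eqref{eq:linear}. Both sides of \eqref{eq:linear} are conjugate linear in $b$, so they are equal.
\end{proof}

For $t\in N\sa$ and $r=1$, \eqref{eq:linear} shows that $t\Omega-(a+a^*)\Omega$ is orthogonal to $K$. So $t\Omega$ has a projection on $K$, and this projection lies in $M\sa\Omega$. The vector $it\Omega$ has projection $0$. As $N\Omega$ is dense, the projection $P$ onto $K$ exists by continuity. Together with Lemma~\ref{lem:KA}, this proves Theorem~\ref{thm:tomita}(1).

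\subsection{The modular objects}
Assume now that $A\Omega$ is dense. From this point we can follow Rieffel and van Daele \cite{RvD}. We give the details in order to avoid polar decompositions and spectral projections.

Let $Q=iPi^{-1}$ be the projection onto $iK$. Put $R=P+Q$ and $D=P-Q$. Then $R$ is complex linear with $0\leq R\leq2$, and $D$ is conjugate linear with $\ip{D\xi}{\zeta}=\ip{D\zeta}{\xi}$. Expansion shows that $D^2=R(2-R)$, that $D^2$ commutes with $P$ and $Q$, and that $DP=(1-Q)D$.

Let $0<\eps<1/2$ and $k_\eps(\lambda)=\max(0,\min(1,2-\lambda/\eps))$. Since $P\leq R$, we have $\|Pk_\eps(R)\|\leq\sqrt{2\eps}$. By transposition, $\|k_\eps(R)P\|\leq\sqrt{2\eps}$. So $k_\eps(R)\to0$ on $K+iK\supseteq M\Omega$ as $\eps\to0$, and hence strongly. In the same way, $1-P\leq2-R$ gives $k_\eps(2-R)\to0$ on $N\Omega$, and hence strongly. Thus
\[
\chi_\eps=1-k_\eps(R)-k_\eps(2-R)
\]
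tends strongly to $1$. It is a function of $R$ that vanishes outside $[\eps,2-\eps]$.

Put $T=(R(2-R))^{1/2}$. Both $T$ and $T^2$ have dense range, since they divide each $\chi_\eps$. Also $T$ commutes with $P$ and $Q$, and $\|T\xi\|=\|D\xi\|$. So $JT=D$ defines a conjugate linear isometry $J$. Computing on the ranges of $T$ and $T^2$ gives
\[
TJ=D,\qquad J^2=1,\qquad JP=(1-Q)J.
\]
From $P\Omega=\Omega$ and $Q\Omega=0$ we get $J\Omega=\Omega$.

Let $L_\eps=\log((2-R_\eps)/R_\eps)$, where $R_\eps$ is the truncation of $R$ to $[\eps,2-\eps]$. For $\eps'\leq\eps$, the unitaries $e^{isL_{\eps'}}$ and $e^{isL_\eps}$ agree on the range of $\chi_\eps$. So they converge strongly, uniformly in $s$. The limit is the strongly continuous unitary group $\Delta^{is}$.

On $K$ we have $D=2-R$. Hence
\begin{equation}\label{eq:D}
Db\Omega=(2-R)b^*\Omega\qquad(b\in M).
\end{equation}
Cancelling the injective operator $(2-R)^{1/2}$ gives the first display of Theorem~\ref{thm:tomita}(2). On $N\sa\Omega$ we have $D=R=P$, with values in $M\sa\Omega$. Hence
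\begin{equation}\label{eq:c}
\text{for $\xi\in N\Omega$ there is $c\in M$ with $c\Omega=D\xi$ and $c^*\Omega=R\xi$.}
\end{equation}

\subsection{Commutation}

\begin{lemma}\label{lem:flow}
$\Delta^{is}JNJ\Delta^{-is}\subseteq M$ for all real $s$.
\end{lemma}

\begin{proof}
Let $t\in N$ and $r>0$, and take $a$ from Lemma~\ref{lem:linear}. For $\xi,\zeta\in N\Omega$ choose $c,d$ respectively by \eqref{eq:c}, and put $b=c^*d$ in \eqref{eq:linear}. By \eqref{eq:D} and the symmetry of $D$, the three inner products are
\begin{align*}
\ip{t\Omega}{c^*d\Omega}&=\ip{tD\xi}{D\zeta}=\ip{\zeta}{DtD\xi},\\
\ip{a\Omega}{c^*d\Omega}&=\ip{\zeta}{Dca\Omega}=\ip{\zeta}{(2-R)a^*R\xi},\\
\ip{d^*c\Omega}{a^*\Omega}&=\ip{Dda^*\Omega}{\xi}=\ip{\zeta}{Ra^*(2-R)\xi}.
\end{align*}
So $W=JtJ$ satisfies $TWT=r(2-R)a^*R+r^{-1}Ra^*(2-R)$.

Now let $\xi,\zeta$ be in the range of $\chi_\eps$, and write $L=L_\eps$. Then $\xi=T\xi_0$ for some $\xi_0$ with $R\xi_0=e^{-L/2}\xi$ and $(2-R)\xi_0=e^{L/2}\xi$, and likewise for $\zeta$. Hence
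\[
\ip{W\xi}{\zeta}=\ip{(re^{L/2}a^*e^{-L/2}+r^{-1}e^{-L/2}a^*e^{L/2})\xi}{\zeta}.
\]
The range of $\chi_\eps$ is invariant under $e^{isL}$. So the entire function $F(z)=r^{2iz}\ip{e^{izL}a^*e^{-izL}\xi}{\zeta}$ satisfies
\[
F(s-\tfrac i2)+F(s+\tfrac i2)=r^{2is}\ip{W_s\xi}{\zeta},\quad\text{where }W_s=\Delta^{is}W\Delta^{-is}.
\]
It is bounded on the strip $|\operatorname{Im}z|\leq1/2$. Cauchy's formula for $F(z)/\sinh\pi z$ on long rectangles in this strip gives
\[
\ip{a^*\xi}{\zeta}=\int_{-\infty}^\infty\frac{r^{2is}\ip{W_s\xi}{\zeta}}{2\cosh\pi s}\,ds.
\]
By continuity this holds for all $\xi,\zeta\in H$.

Let $t'\in N$ and $f(s)=\ip{(W_st'-t'W_s)\xi}{\zeta}/\cosh\pi s$. Since $a^*$ commutes with $t'$, we have $\int r^{2is}f(s)\,ds=0$, and this holds for every $r>0$. So the Fourier transform of $f$ vanishes, and with it the convolution of $f$ with every Gaussian. As $f$ is bounded and uniformly continuous, $f=0$. Thus $W_s\in N'=M$.
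\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tomita}(2)]
Lemma~\ref{lem:flow} gives $JNJ\subseteq M$. We show that $JMJ\subseteq N$.

Since $QJP=0$, the number $\ip{Ja\Omega}{b\Omega}$ is real for $a,b\in M\sa$. This says that $\ip{[JaJ,b]\Omega}{\Omega}=0$, and the latter extends to all $a,b\in M$. Replace $b$ by $cb$, where $c\in JNJ\subseteq M$. As $c$ commutes with $JaJ$, we get $\ip{[JaJ,b]\Omega}{c^*\Omega}=0$. The vectors $c^*\Omega$ are dense, so $[JaJ,b]\Omega=0$. For $b'\in M$ it follows that
\[
[JaJ,b]b'\Omega=[JaJ,bb']\Omega-b[JaJ,b']\Omega=0.
\]
So $JaJ\in N$, and therefore $JMJ=N$. Lemma~\ref{lem:flow} now reads $\Delta^{is}M\Delta^{-is}\subseteq M$. Replacing $s$ by $-s$ gives equality.
\end{proof}

\section{Related work}

The classical theorems are due to von Neumann, Kaplansky, Tomita and Takesaki; see \cite{KR}. The contribution here is their constructive proof, together with the locatedness statements, which have no classical content.

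The closest constructive work is that of Spitters \cite{Sp05}, who treats the finite and the Abelian case of the double commutant theorem. We claim no novelty in the Abelian case, for Theorem~\ref{thm:cyclic} either. Bridges \cite{Br14} locates $Ax$ for a norm closed subspace $A$ with weak-operator totally bounded ball, assuming that $Ax$ is closed and that a further distance exists. For algebras, Theorem~\ref{thm:cyclic} needs neither assumption. The $2\times2$ example of the introduction shows that it cannot hold for all vectors. Bridges' recent notes \cite{Br26} announce a study of the constructive notion of von Neumann algebra.

Haagerup and Winsl\o w \cite{HW} proved classically that the commutant is a homeomorphism for the Effros--Mar\'echal topology, which is generated by the suprema in our definition of locatedness. Their theorem is the topological counterpart of Theorem~\ref{thm:main}(1) and suggested it. Ando, Arulseelan, Goldbring, Hart and Sinclair \cite{AAGHS} use \cite{RvD} to give, classically, an effective axiomatization of the modular group.

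Several tools have earlier sources. Theorem~\ref{thm:cut} is modelled on \cite{Al,Uh}. Lemmas~\ref{lem:rn} and~\ref{lem:linear} are versions of Sakai's two Radon--Nikodym theorems \cite{Sa}, proved here by truncation and descent. The iteration in Lemma~\ref{lem:near} is Gilbert's \cite{Gi}, and Lemma~\ref{lem:convex} is a choice-free form of a theorem of Ishihara \cite{Is}. The map $\Theta$ is Kaplansky's device. The last two subsections of Section~\ref{sec:tomita} adapt \cite{RvD}.

\section{Conclusions}

Located algebras with a strong-$*$ closed unit ball provide a constructive notion of von Neumann algebra. The class is closed under commutants and matrices, and each member equals its double commutant. It contains the algebras generated by integrals and traces, and it has a modular theory. Separability was used to choose the cyclic vector in Section~\ref{sec:proof}; we do not know whether it can be avoided without choice. Nor have we presented these algebras as the models of a geometric theory, which would make the commutant a homeomorphism of formal spaces in the sense of \cite{CS}.

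\end{document}
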